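\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{construction}[definition]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Star}{star}

\title[Shellability and symmetric low rank matrices]{Shellability of the Tropical Varieties of Symmetric Low Rank Matrices}
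\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the tropicalization of the variety of symmetric $n\times n$ matrices of rank at most $r$. Cai, Lee, and Yu showed that it is shellable for $r=2$. We prove that their simplicial complex is vertex decomposable and find its homotopy type. We then show that rank two is the limit: for every $r\geq 3$ and all large $n$, no fan structure is shellable or Cohen--Macaulay, and for $r\geq6$ this already happens whenever $n\geq r+3$. We also disprove their conjecture on caterpillar trees and the algebraic matroid.
\end{abstract}

\maketitle

\section{Introduction}

A real symmetric matrix has \emph{symmetric Kapranov rank} at most $r$ if it is the entrywise valuation of a symmetric matrix of rank at most $r$ over a field of power series. The $n\times n$ matrices with this property form a tropical variety, which we denote by $\cS_{n,r}$. This notion of rank is due to Zwick~\cite{Zwick}, following the nonsymmetric notion of Develin, Santos, and Sturmfels~\cite{DSS}.

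Markwig and Yu proved that the tropical variety of general rank $2$ matrices is shellable and computed its homology~\cite{MY}. Cai, Lee, and Yu described $\cS_{n,2}$ as a fan over a simplicial complex $\Sigma_n$ of symmetric bicolored trees, or \emph{symbic trees}, and proved that $\Sigma_n$ is shellable~\cite{CLY}. Their result implies that $\Sigma_n$ is a wedge of spheres up to homotopy, but it does not give the number of spheres.

Shellability is also known for spaces of phylogenetic trees~\cite{TZ}, for tropical hypersurfaces~\cite{BJW}, and for nested set complexes of matroids~\cite{BDNPP}. Coron, Ferroni, and Li recently showed that nested set complexes have the stronger property of being vertex decomposable~\cite{CFL}. This covers phylogenetic trees. It does not apply directly to symbic trees, whose trunk has no preferred direction. Since $\cS_{n,1}$ is a linear space and $\cS_{n,n-1}$ is a hypersurface, these results lead to the question whether $\cS_{n,r}$ is shellable for every $r$.

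Our main results strengthen the theorem of~\cite{CLY} in rank $2$ and answer this question negatively in every higher rank. We prove that $\Sigma_n$ is vertex decomposable and that the number of spheres has exponential generating function $(1-e^{-x})/\sqrt{2e^{-x}-1}$. We prove that $\cS_{n,r}$ has no shellable or Cohen--Macaulay fan structure if $6\leq r\leq n-3$, or if $r\geq3$ and $n\geq r+1207$. So for large $n$ and $1\leq r\leq n-1$ with $r\neq n-2$, a shellable structure exists exactly when $r\in\{1,2,n-1\}$. We do not settle the case $r=n-2\geq3$, nor finitely many cases with $r\in\{3,4,5\}$.

In Section~\ref{sec:trees} we describe the faces of $\Sigma_n$ by their splits. We prove vertex decomposability in Section~\ref{sec:vd} and count the spheres in Section~\ref{sec:count}. Section~\ref{sec:higher} gives a local obstruction to shellability and finds it in rank at least $6$, and Section~\ref{sec:three} finds it in rank $3$. In Section~\ref{sec:matroid} we give a $5\times5$ counterexample to \cite[Conjecture~6.4]{CLY}.

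\section{Symmetric bicolored trees}\label{sec:trees}

Let $\KK$ be the field of Hahn series in $t$ with complex coefficients and real exponents. It is algebraically closed, and its valuation $\nu$ is onto $\RR$. Let $X_{n,r}$ be the variety of symmetric $n\times n$ matrices over $\KK$ with nonzero entries and rank at most $r$. It is irreducible of dimension $rn-\binom r2$, and
\[
\cS_{n,r}=\trop(X_{n,r})=\{\nu(M)\mid M\in X_{n,r}\}
\]
is the support of a pure fan of that dimension~\cite[Chapter~3]{MS}. A matrix $M\in X_{n,r}$ with $\nu(M)=w$ is a \emph{lift} of $w$. A fan is called shellable or Cohen--Macaulay if its link, taken modulo lineality, has that property.

A \emph{symbic tree} has leaves $1,\dots,n$ of one color and $1',\dots,n'$ of another. Both colors occur on both sides of every internal edge, the swap $i\leftrightarrow i'$ is an automorphism, and the fixed points of the swap form a path, called the \emph{trunk}. By \cite[Proposition~3.4]{CLY}, symbic trees are the faces of a pure simplicial complex $\Sigma_n$ of dimension $n-2$, whose vertices are splits up to the swap. Modulo the space $L$ of matrices $(x_i+x_j)$, the fan over $\Sigma_n$ has support $\cS_{n,2}$.

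A \emph{signed set} is a set $S$ of leaves containing at most one of $i,i'$ for each $i$. We write $S'$ for its image under the swap and $\supp S\subset[n]$ for its set of indices. A \emph{cluster} is a signed set containing both colors, with $S$ and $S'$ identified. A \emph{trunk set} is a nonempty subset of $[n]\setminus\{1\}$. We say that a family of trunk sets \emph{forms at most $c$ chains} if it is a union of at most $c$ chains whose largest members are pairwise disjoint.

\begin{lemma}\label{lem:faces}
The faces of $\Sigma_n$ are the collections of clusters and trunk sets such that
\begin{enumerate}
\item any two clusters have disjoint supports, or are nested after possibly swapping one of them;
\item the support of each cluster is contained in, or disjoint from, each trunk set;
\item the trunk sets form at most two chains.
\end{enumerate}
\end{lemma}

\begin{proof}
A split of a symbic tree is compatible with its image under the swap. Hence either one side is a signed set, which is then a cluster, or both sides are invariant. The splits of the second kind come from the trunk, and we record them by the side $I\cup I'$ with $1\notin I$. A collection of splits comes from a tree if and only if the splits are pairwise compatible. This amounts to (1), (2), and the requirement that trunk sets be nested or disjoint. The fixed edges form a path if and only if no three of their splits have pairwise disjoint sides. This excludes three pairwise disjoint trunk sets, and two disjoint trunk sets inside a third, which gives (3).
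\end{proof}

Reading along the trunk, the trunk sets of a face are equivalent to an ordered partition $(B_1,\dots,B_k)$ of $[n]$ up to reversal, with splits $B_1\cup\dots\cup B_a\mid B_{a+1}\cup\dots\cup B_k$. Condition (2) says that the support of every cluster lies in one block.

\section{Vertex decomposability}\label{sec:vd}

A vertex $v$ of a simplicial complex is a \emph{shedding vertex} if for every face $F$ of its link there is a vertex $u\notin F\cup\{v\}$ such that $F\cup\{u\}$ is a face. A complex is \emph{vertex decomposable} if it is a simplex, possibly $\{\emptyset\}$, or has a shedding vertex whose link and deletion are vertex decomposable \cite{PB,BW97}. Such complexes are shellable, and the property is preserved by joins.

\begin{theorem}\label{thm:vd}
The simplicial complex $\Sigma_n$ is vertex decomposable for every $n\geq1$.
\end{theorem}

Taking the link of a cluster contracts it to a single index that carries both colors, so we enlarge the class of complexes. Let $N$ be a finite set containing $1$, and let $W\subset N\setminus\{1\}$ be a set of \emph{neutral} indices. In this section a signed set on $N$ is a cluster if it has at least two elements and either contains both colors or has support meeting $W$. Define $\Sigma(N,W)$ by the conditions of Lemma~\ref{lem:faces}. For a cluster $U$ with support $N$, let $\Theta(U,W)$ be the complex of families of clusters properly contained in $U$ that satisfy condition (1).

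A cluster is \emph{inner} if its support contains $1$, and \emph{outer} otherwise. We always represent an inner cluster by the signed set containing the leaf $1$. The inner clusters of a face form a chain. We will shed the outer clusters first and the trunk sets second. The next two lemmas treat what remains at each stage.

\begin{lemma}\label{lem:inner}
The subcomplexes of $\Sigma(N,W)$ and of $\Theta(U,W)$ induced on the inner clusters are vertex decomposable. So is the barycentric subdivision of the boundary of a simplex.
\end{lemma}

\begin{proof}
Let $\Pi$ be a polytope and $\varphi$ a nonempty face, possibly $\Pi$ itself. The faces not containing $\varphi$ form the complex generated by the facets not containing $\varphi$. These facets come first in a suitable line shelling~\cite{BM}: use a general line through the interior of $\Pi$ and a point beyond exactly the facets containing $\varphi$. So this complex is shellable. Its face poset, with a top element added, is then dual CL-shellable \cite[Theorem~4.3]{BW83}, and the order complex of a CL-shellable poset is vertex decomposable \cite[Theorem~11.6]{BW97}. Thus the order complex of the nonempty faces not containing $\varphi$ is vertex decomposable. Taking $\varphi=\Pi$ gives the last claim.

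Let $E$ be the set of unprimed, non-neutral leaves other than $1$. The inner clusters of $\Sigma(N,W)$ are the sets $\{1\}\cup T$, where $T$ is a signed set on $N\setminus\{1\}$ and $T\not\subset E$. Signed sets correspond to the nonempty faces of a cube, with the order reversed. So the first claim is the case where $\Pi$ is a cube and $\varphi$ corresponds to $E$. For $\Theta(U,W)$, let $\Pi$ be the simplex on $U\setminus\{1\}$, send $T$ to its complement, and let $\varphi$ be the complement of $E$.
\end{proof}

\begin{lemma}\label{lem:trunk}
Let $\cT$ be a family of trunk sets closed under taking nonempty subsets, and let $c\in\{0,1,2\}$. Let $\Gamma(N,W,\cT,c)$ consist of the faces of $\Sigma(N,W)$ that have no outer cluster and whose trunk sets lie in $\cT$ and form at most $c$ chains. Then $\Gamma(N,W,\cT,c)$ is vertex decomposable.
\end{lemma}

\begin{proof}
We use induction on $|N|$ and then on $|\cT|$. If $c=0$ or $\cT=\emptyset$, apply Lemma~\ref{lem:inner}. Otherwise let $I$ be maximal in $\cT$. Its deletion is $\Gamma(N,W,\cT\setminus\{I\},c)$. Its link is the join of the complex of chains of nonempty proper subsets of $I$ with $\Gamma(N\setminus I,W\setminus I,\cT_I,c-1)$, where $\cT_I$ consists of the members of $\cT$ disjoint from $I$. Both the deletion and the link are vertex decomposable, by induction and Lemma~\ref{lem:inner}.

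Let $F$ be a face of the link. Its trunk sets inside $I$ form a chain of proper subsets, so some $i\in I$ lies in none of them. Its other trunk sets are disjoint from $I$. Let $C$ be the largest inner cluster of $F$, or $\{1\}$ if there is none. Then $C\cup\{i'\}$ is a new inner cluster that can be added to $F$. Hence $I$ is a shedding vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vd}]
Let $\cO$ be a family of outer clusters whose supports avoid $W$, closed under passing to smaller clusters. Write $\Sigma(N,W,\cO)$ and $\Theta(U,W,\cO)$ for the complexes obtained by deleting all outer clusters not in $\cO$. We show that both are vertex decomposable, by induction on $|N|$ and then on $|\cO|$. The theorem is the case where $W=\emptyset$ and $\cO$ contains all outer clusters. The case $\cO=\emptyset$ is covered by Lemmas~\ref{lem:inner} and~\ref{lem:trunk}.

Let $S$ be maximal in $\cO$. Deleting $S$ replaces $\cO$ by $\cO\setminus\{S\}$. In the link of $S$, the clusters properly inside $S$ form $\Theta(S,\emptyset)$. Every other vertex contains $S$ or avoids it, and an outer cluster must avoid it by maximality. Contract $S$ to a new neutral index $*$, and let $\cO_S$ consist of the members of $\cO$ avoiding $S$. The link is then the join of $\Theta(S,\emptyset)$ with
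\[
\Sigma(N/S,\,W\cup\{*\},\,\cO_S)\qquad\text{or}\qquad\Theta(U/S,\,W\cup\{*\},\,\cO_S),
\]
respectively. Both factors have fewer indices than $N$, and in the first factor any index of $S$ can play the role of $1$. So the link and the deletion are vertex decomposable by induction.

It remains to show that $S$ is a shedding vertex. Let $F$ be a face of the link. The maximal clusters of $F$ inside $S$, together with the remaining single leaves, partition $S$ into at least two parts. We call these the children of $S$. There are two cases.
\begin{enumerate}
\item The set $S$ lies in an inner cluster of $F$, or we are in $\Theta(U,W,\cO)$. Let $P$ be the smallest inner cluster of $F$ containing $S$, or $P=U$ if there is none. Represent $S$ as a subset of $P$. Let $C$ be the largest inner cluster of $F$ properly inside $P$, or $\{1\}$ if there is none. The supports of $C$ and $S$ are disjoint. Choose a child $A$ containing a primed leaf. Then $C\cup A$ is an inner cluster strictly between $C$ and $P$, so it is not in $F$. Every outer cluster of $F$ lies in $A$, lies in $C$, or avoids both, and every trunk set of $F$ avoids $P$. So $C\cup A$ can be added to $F$.
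\item We are in $\Sigma(N,W,\cO)$, and $S$ lies in no cluster of $F$. Let $(B_1,\dots,B_k)$ be the ordered partition of $F$, with $\supp S\subset B_a$, and let $A$ be any child. Every cluster of $F$ lies in $A$ or avoids it. So replacing $B_a$ by the two blocks $\supp A$ and $B_a\setminus\supp A$ adds a new trunk set to $F$.\qedhere
\end{enumerate}
\end{proof}

\section{Sphere enumeration}\label{sec:count}

Being pure and shellable, $\Sigma_n$ is homotopy equivalent to a wedge of spheres of dimension $n-2$. Let $b_n$ be their number. We write $S(n,k)$ for the Stirling numbers of the second kind and set $(-1)!!=1$.

\begin{theorem}\label{thm:count}
We have
\[
\sum_{n\geq1}b_n\frac{x^n}{n!}=\frac{1-e^{-x}}{\sqrt{2e^{-x}-1}},
\qquad
b_n=\sum_{k=1}^n(-1)^{n-k}\,k\,(2k-3)!!\,S(n,k).
\]
\end{theorem}

The sequence begins $1,\,1,\,4,\,19,\,121,\,946$.

\begin{proof}
By the Euler characteristic, $b_n=(-1)^{n-1}\sum_{F\in\Sigma_n}(-1)^{|F|}$. We give each family $F$ the weight $(-1)^{|F|}$ and use the exponential formula.

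First fix a ground set with two colors, marked by $x$ and $y$. Consider the families of pairwise nested or disjoint subsets that contain both colors. If the ground set has both colors, adding or removing the ground set itself is a sign-reversing involution. Otherwise only the empty family occurs. So these families have generating function $e^x+e^y-1$. Call such a family connected if it contains the ground set or if the ground set is a single leaf. The connected families have generating function $g(x,y)=\log(e^x+e^y-1)$.

Summing over colorings and identifying opposite ones, the connected families of clusters have generating function $g(x,x)/2$. So the faces without trunk sets have generating function $s=\exp(g(x,x)/2)=\sqrt{2e^x-1}$. A general face is a sequence of $k\geq1$ nonempty blocks up to reversal, each carrying such a face, and it has $k-1$ trunk sets. Therefore
\[
\sum_{n\geq1}\sum_{F\in\Sigma_n}(-1)^{|F|}\frac{x^n}{n!}
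=(s-1)+\frac12\sum_{k\geq2}(-1)^{k-1}(s-1)^k
=\frac{s^2-1}{2s}=\frac{e^x-1}{\sqrt{2e^x-1}}.
\]
Replacing $x$ by $-x$ and changing the sign gives the first formula. For the second, substitute $y=1-e^{-x}$ in $y/\sqrt{1-2y}=\sum_{k\geq1}k(2k-3)!!\,y^k/k!$.
\end{proof}

\begin{example}
The graph $\Sigma_3$ has $9$ vertices and $12$ edges, so it is a wedge of $4$ circles up to homotopy. The complex $\Sigma_4$ has $32$ vertices, $123$ edges, and $111$ triangles, and $32-123+111-1=19$.
\end{example}

\section{Non-shellability in higher rank}\label{sec:higher}

\begin{theorem}\label{thm:higher}
Suppose that $6\leq r\leq n-3$, or that $r\geq3$ and $n\geq r+1207$. Then no fan with support $\cS_{n,r}$ is shellable, and no simplicial fan with support $\cS_{n,r}$ is Cohen--Macaulay over any field.
\end{theorem}

\begin{corollary}
Let $n\geq1212$ and $1\leq r\leq n-1$ with $r\neq n-2$. Then $\cS_{n,r}$ has a shellable fan structure if and only if $r\in\{1,2,n-1\}$.
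\end{corollary}

\begin{proof}
The case $r=1$ is trivial and $r=2$ is~\cite{CLY}. For $r=n-1$ we have the codimension one skeleton of the normal fan of a polytope, which is shellable; see~\cite{BJW}. Theorem~\ref{thm:higher} covers the other values of $r$.
\end{proof}

The obstruction in Theorem~\ref{thm:higher} depends only on the support. For $w$ in a polyhedral set $\cS$, let $\Star_w\cS$ be the set of vectors $v$ such that $w+\varepsilon v\in\cS$ for all small $\varepsilon>0$.

\begin{definition}
A polyhedral set $\cS$ of pure dimension $m$ has a \emph{crossing} at $w$ if $\Star_w\cS=A\cup B$, where $A$ and $B$ are supports of fans of dimension $m$ and $\dim(A\cap B)\leq m-2$.
\end{definition}

\begin{lemma}\label{lem:crossing}
The support of a shellable fan, or of a Cohen--Macaulay simplicial fan, has no crossing.
\end{lemma}

\begin{proof}
Let $\tau$ be the cone containing $w$ in its relative interior. In a shelling, each maximal cone containing $\tau$, except the first, shares a facet containing $\tau$ with an earlier one. So the star of $\tau$ is connected through codimension one. The same holds for Cohen--Macaulay complexes~\cite[Section~11]{Bj}. Such a star stays connected when a polyhedral subset of codimension at least two is removed. At a crossing, removing $A\cap B$ disconnects it.
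\end{proof}

We find crossings using Schur complements. Bordering a matrix to raise its rank, and using cancellation to leave some entries of a Schur complement unconstrained, are devices from the study of tropical bases; compare~\cite{Shitov,Zwick}.

\begin{lemma}\label{lem:pivot}
If $\cS_{n,r}$ has a crossing, then so does $\cS_{n+1,r+1}$.
\end{lemma}

\begin{proof}
Let the crossing be at $w$. Border $w$ by a row and column of zeros with diagonal entry $-C$, where $C>\max w_{ij}$. Consider matrices
\[
M=\begin{bmatrix}M_0&v\\ v^\top&c\end{bmatrix}
\]
with valuation near this point. The rank of $M$ is one more than the rank of $M_0-vv^\top/c$. Adding or subtracting $vv^\top/c$ does not change the valuation of a matrix whose valuation is near $w$. So near the bordered point, $\cS_{n+1,r+1}$ coincides with $\cS_{n,r}\times\RR^{n+1}$.
\end{proof}

The next construction rests on a simple ambiguity. If a point on a line is at distances $2$ and $1$ from $u$ and $v$, then the distance from $u$ to $v$ is either $3$ or $1$. We will hide the matrix entries that would decide between the two.

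\begin{proposition}\label{prop:six}
For every $n\geq9$, the tropical variety $\cS_{n,6}$ has a crossing.
\end{proposition}

\begin{proof}
Let $k=n-6\geq3$, and consider symmetric matrices indexed by $\{u,v,1,\dots,k\}$. Call the diagonal positions and the positions $ui$, $vi$ for $i\in[k]$ \emph{visible}, and call the other positions \emph{hidden}. For a vector $\omega$ on the visible positions, put $z_{ab}=(\omega_{aa}+\omega_{bb})/2-\omega_{ab}$. Define the linear spaces
\[
\Lambda_\pm=\{\omega\mid z_{ui}\pm z_{vi}\text{ does not depend on }i\in[k]\}.
\]
Each has dimension $2k+3$, and their intersection has dimension $k+4\leq 2k+1$. It contains the point $\omega^0$ given by $\omega_{aa}=0$, $\omega_{ui}=-2$, and $\omega_{vi}=-1$.

Let $N$ be a symmetric matrix of rank at most $2$ whose visible entries have valuation $\omega$ near $\omega^0$. Write $N=xy^\top+yx^\top$ and $\theta_a=(\nu(x_a)-\nu(y_a))/2$. Then
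\begin{equation}\label{eq:theta}
\nu(N_{ab})\geq\frac{\omega_{aa}+\omega_{bb}}2-|\theta_a-\theta_b|,
\qquad\text{with equality if }\theta_a\neq\theta_b.
\end{equation}
Since $z_{ui}$ and $z_{vi}$ are positive, they equal $|\theta_u-\theta_i|$ and $|\theta_v-\theta_i|$. Hence $|\theta_u-\theta_v|=z_{ui}\pm z_{vi}$. The two possibilities are near $3$ and near $1$, so the sign is the same for all $i$, and $\omega\in\Lambda_+\cup\Lambda_-$. By~\eqref{eq:theta}, all entries of $N$ have valuation greater than $-5$. Conversely, every $\omega\in\Lambda_\pm$ near $\omega^0$ occurs: take $\theta_u=0$, $\theta_i=z_{ui}$, and $\theta_v=z_{u1}\pm z_{v1}$.

Now let $P$ be a symmetric $4\times4$ matrix and $V$ a $4\times(k+2)$ matrix, with valuations near the following values:
\begin{gather*}
\nu(P_{12})=\nu(P_{34})=0,\qquad \nu(V_{1i})=1+10i,\qquad \nu(V_{2i})=1-10i\quad(i\in[k]),\\
\nu(V_{3u})=\nu(V_{4u})=1,\qquad \nu(V_{3v})=11,\qquad \nu(V_{4v})=-9,
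\end{gather*}
and $100k$ for all other entries. The entries $12$ and $34$ of $P^{-1}$ have valuations $-\nu(P_{12})$ and $-\nu(P_{34})$, and its other entries on and above the diagonal have valuation greater than $100k-1$. Put $D=V^\top P^{-1}V$ and expand $D_{ab}=\sum_{p,q}V_{pa}(P^{-1})_{pq}V_{qb}$. At a visible position every term has valuation greater than $1$. At a hidden position there is a unique term of least valuation, which is near $2-10|i-j|$ at $ij$ and near $-8$ at $uv$. So at hidden positions $\nu(D_{ab})$ is less than $-7$, and it is a linear function of $\nu(P)$ and $\nu(V)$.

The $n\times n$ matrix
\[
M=\begin{bmatrix}P&V\\ V^\top&N+D\end{bmatrix}
\]
has rank at most $6$ if and only if $N$ has rank at most $2$. Let $w$ be its valuation when $P$ and $V$ have exactly the valuations above and $N$ is a rank $2$ matrix with visible valuations $\omega^0$. Take any $M\in X_{n,6}$ with valuation near $w$, and define $P,V,D,N$ by the displayed formula. At visible positions $\nu(N_{ab})=\nu(M_{ab})$, so the second paragraph applies to $N$. At hidden positions it follows that $\nu(M_{ab})=\nu(D_{ab})$. Conversely, any $P$, $V$, and $N$ as above give a matrix in $X_{n,6}$ with valuation near $w$. Thus $\Star_w\cS_{n,6}$ is linearly isomorphic to $\RR^{10+4(k+2)}\times(\Lambda_+\cup\Lambda_-)$, and $w$ is a crossing.
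\end{proof}

The following proposition is proved in the next section.

\begin{proposition}\label{prop:three}
For every $n\geq1210$, the tropical variety $\cS_{n,3}$ has a crossing.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Apply Lemma~\ref{lem:pivot} repeatedly to Propositions~\ref{prop:six} and~\ref{prop:three}, and then use Lemma~\ref{lem:crossing}.
\end{proof}

\begin{remark}
A crossing is a local obstruction. We do not know whether the link of $\cS_{n,r}$ as a whole can have homology below the top dimension, a question in the spirit of~\cite{Hacking}. We also do not know whether $\cS_{n,n-2}$ is shellable for $n\geq5$. The constant $1210$ has not been optimized.
\end{remark}

\section{Symmetric rank 3 matrices}\label{sec:three}

In rank $3$ we encode polynomials by points and lines in the plane. This is von Staudt's method, as used in Mn\"ev's universality theorem~\cite{Mnev}. The idea of keeping intermediate values distinct by generic shifts comes from Lafforgue's proof of that theorem~\cite{Lafforgue,LV}. Corey and Luber used realization spaces in a related way to find singular initial degenerations of Grassmannians~\cite{CL}.

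Let $\xi=(\xi_1,\dots,\xi_4)=(\lambda,x,y,z)$, and put
\begin{gather*}
F_1=\lambda-\lambda^2,\qquad F_2=x,\qquad F_3=y,\qquad F_4=z,\\
F_5=\lambda x+y-\lambda y,\qquad F_6=\lambda x+z-\lambda z.
\end{gather*}
Their common zeros are $\xi^0=(0,0,0,0)$ and $\xi^1=(1,0,0,0)$. To first order, $(F_5,F_6)$ equals $(F_3,F_4)$ at $\xi^0$ and $(F_2,F_2)$ at $\xi^1$. These two branches will produce the crossing, provided no matrix entry distinguishes them.

Introduce $24$ \emph{inputs} $a_i,b_i,u_i$ for $1\leq i\leq4$ and $e_j,f_j$ for $1\leq j\leq6$. Substitute $\xi_i=u_i-a_i-b_i$ and expand without collecting terms. This gives $F_j=P_j-Q_j$, where $P_j$ and $Q_j$ are sums of monomials of degree $1$ or $2$, each with coefficient $1$. There are $63$ terms in all, and $33$ distinct quadratic monomials. The \emph{values} are $0$, $1$, the inputs, these $33$ monomials, and the partial sums of
\[
p_j=e_j+P_j+f_j\qquad\text{and}\qquad q_j=f_j+Q_j+e_j,
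\]
added from left to right one monomial at a time. Apart from $0$, $1$, and the inputs, there are $33+63+12=108$ values. Each is the sum or the product of two earlier values, neither of which is $0$, $1$, $p_j$, or $q_j$.

\begin{lemma}\label{lem:values}
Fix $\xi\in\CC^4$ and set $u_i=\xi_i+a_i+b_i$. The values are pairwise distinct polynomials in the $a_i,b_i,e_j,f_j$, except possibly for the pairs $p_j,q_j$, which satisfy $p_j-q_j=F_j(\xi)$.
\end{lemma}

\begin{proof}
Values involving different subsets of the variables $e_j,f_j$ are distinct, and only $p_j$ and $q_j$ involve both $e_j$ and $f_j$. Distinct monomials in the $a_i,b_i,u_i$ have distinct forms of top degree, by unique factorization. Two partial sums that involve only $e_j$, or only $f_j$, differ by a nonempty sum of monomials, whose form of top degree has positive coefficients.
\end{proof}

\begin{construction}\label{con:config}
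Start with the line at infinity $\ell$, whose points we label by slopes. Add the points $\infty,0,1$ and then one point of $\ell$ for each input, with each $u_i$ after $a_i$ and $b_i$.

For each of the $108$ operations, with arguments $\alpha$ and $\beta$, add a quadrangle as follows. Choose an affine point $A$, draw the lines $AB,AC,AD$ with the slopes in the table, and choose $B\neq A$ on $AB$. Draw $BC$ and $BD$ with the slopes in the table. Add the intersection points $C$ and $D$, the line $CD$, and finally the point $CD\cap\ell$.
\[
\begin{array}{c|ccccc|cccc}
 &AB&AC&AD&BC&BD&A&B&C&D\\ \hline
\alpha+\beta&0&\infty&\alpha&\beta&\infty&(0,0)&(1,0)&(0,-\beta)&(1,\alpha)\\
\alpha\beta&1&0&\alpha&\beta&\infty&(0,0)&(1,1)&(1-1/\beta,0)&(1,\alpha)
\end{array}
\]
The right half of the table gives the vertices up to translation and dilation. It shows that $CD$ has slope $\alpha+\beta$ or $\alpha\beta$, and that no three vertices are collinear when $\alpha,\beta\notin\{0,1\}$.

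In the operation producing $q_j$ we omit the last point, and we call the line $CD$ there $H_j$. So far there are $4+24+108\cdot11-6=1210$ points and lines. Add unconstrained affine points to bring the total to $n$.

Let $G_0$ be the set of incidences prescribed in this construction. Each object is incident in $G_0$ to at most two earlier objects. Let $G$ consist of $G_0$ and the six pairs $(H_j,p_j)$. Define the symmetric $n\times n$ matrix $w$, indexed by all points and lines, to be $2$ on $G_0$, $1$ on the six pairs, and $0$ elsewhere.
\end{construction}

Let $R\subset\KK$ be the valuation ring, and write a bar for reduction to $\CC$. Fix lines $L_0,L_1,L_\infty$ of slopes $0,1,\infty$ in one multiplication quadrangle. Whenever an object has two earlier neighbors in $G_0$, some third object is paired in $G$ with exactly one of those two. For example, $B$ lies on $BC$ but not on $AC$. So in any configuration whose incidences are exactly $G$, those two neighbors are distinct. The same holds for the points $0,1,\infty$, for the vertices of each quadrangle, and for the point $\infty$ and the point of any value.

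\begin{lemma}\label{lem:exist}
For each $\epsilon\in\{0,1\}$, the matrix $w$ has a lift in $X_{n,3}$ whose reduction is the Gram matrix of an instance of Construction~\ref{con:config} with $\xi=\xi^\epsilon$.
\end{lemma}

\begin{proof}
Carry out the construction over $R$ with $\xi=(\epsilon+t,t,t,t)$, taking general complex numbers for $a_i,b_i,e_j,f_j$ and for all other choices. In the reduction, the incidences between points and lines are exactly $G$. For the points of $\ell$ this follows from Lemma~\ref{lem:values}. Within a quadrangle it follows from the table. The other incidences are avoided because the quadrangles are translated independently and the extra points are general.

Represent the points and lines by vectors in $R^3$ with nonzero reduction. Apply a general $g\in GL_3(\CC)$ to the points and $(g^\top)^{-1}$ to the lines. This preserves the dot products of points with lines, and it makes all dot products of two points or of two lines units. The dot product of $H_j$ with $p_j$ is a unit times $F_j(\xi)$, which has valuation $1$.

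Finally, go through the objects in order, and change each vector by an element of $t^2R^3$ so that its dot products with its earlier neighbors in $G_0$ equal $t^2$. This is possible because those neighbors have linearly independent reductions. The resulting Gram matrix has valuation $w$.
\end{proof}

For a matrix $M$ indexed by the objects, define the Laurent monomials
\[
\mu_j=\frac{M(H_j,p_j)}{M(H_j,\infty)\,M(L_\infty,p_j)},
\qquad
\sigma(v)=\frac{M(L_0,v)\,M(L_\infty,1)}{M(L_\infty,v)\,M(L_0,1)},
\]
where $1\leq j\leq6$ and $v$ is an input.

\begin{lemma}\label{lem:structure}
Let $M\in X_{n,3}$ be any lift of $w$. Then $M$ is the Gram matrix of vectors in $R^3$ whose reductions span $\CC^3$. Put $\xi_i=\sigma(u_i)-\sigma(a_i)-\sigma(b_i)$. Then one of the following holds, with congruences modulo $t^2R$:
\begin{enumerate}
\item[(0)] $\bar\xi=\xi^0$, $\mu_5\equiv\mu_3$, and $\mu_6\equiv\mu_4$;
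\item[(1)] $\bar\xi=\xi^1$ and $\mu_5\equiv\mu_6\equiv\mu_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The zero entries of $\bar M$ are exactly those in $G$. The submatrix with rows $A,B,C$ and columns $BC,AC,AB$ from one quadrangle is diagonal and invertible, so $\bar M$ has rank $3$. Being symmetric, $\bar M$ has an invertible principal $3\times3$ submatrix. Thus $M=V^\top P^{-1}V$, where $P\in GL_3(R)$ is a principal submatrix and $V$ consists of the corresponding rows. Since $2$ is a unit and units of $R$ are squares, $P^{-1}=g^\top g$ for some $g\in GL_3(R)$. The columns of $gV$ are the required vectors.

Regard them as points and lines over the local ring $R/t^2R$, where the incidences in $G_0$ hold exactly. Choose coordinates so that $\ell$ is the line at infinity and the points $0,1,\infty$ have those slopes. Each other chosen point $v$ of $\ell$ is then a unit multiple of $(1,s_v,0)$. A line of finite slope $s$ is a unit multiple of $(s,-1,*)$, and $L_\infty$ is a unit multiple of $(1,0,*)$. It follows that $s_v=\sigma(v)$ for each input $v$.

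The joins and intersections in Construction~\ref{con:config} involve objects with distinct reductions, so they are unique over $R/t^2R$. The vertices of each quadrangle are affine points, because they are not paired with $\ell$ in $G$. After a translation and a dilation by a unit, they are as in the table. By induction, every slope is the corresponding value evaluated at the slopes of the inputs. In particular $H_j$ has slope $q_j$. The scalings of $H_j$ and $p_j$ cancel in $\mu_j$, so
\[
\mu_j\equiv\kappa\,(p_j-q_j)\equiv\kappa\,F_j(\xi)\pmod{t^2R}
\]
for a unit $\kappa$ that does not depend on $j$.

Each $\mu_j$ has valuation $1$. Hence $x,y,z$ have valuation $1$, and so does one of $\lambda$ and $1-\lambda$. If $\nu(\lambda)=1$, then $F_5\equiv y$ and $F_6\equiv z$. If $\nu(1-\lambda)=1$, then $F_5\equiv F_6\equiv x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Let $m=3n-3$, and let $Y$ be the initial degeneration of $X_{n,3}$ at $w$, a subvariety of a complex torus. We use three standard facts \cite[Lemma~2.4.12, Proposition~3.2.11, Lemma~3.3.6]{MS}. The variety $Y$ has pure dimension $m$. Its points are the matrices of leading coefficients of the lifts of $w$. Its tropicalization is $\Star_w\cS_{n,3}$.

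By Lemma~\ref{lem:structure}, $\bar\lambda$ is a regular function on $Y$ with values in $\{0,1\}$. So $Y$ is a disjoint union of closed subvarieties $Y_0$ and $Y_1$. They are nonempty by Lemma~\ref{lem:exist}, so both have dimension $m$. Moreover, $\mu_5=\mu_3$ and $\mu_6=\mu_4$ on $Y_0$, while $\mu_5=\mu_6=\mu_2$ on $Y_1$.

Let $Z$ be the closure of the projection of $Y_0$ to the torus of entries outside $G$. We claim that
\[
\dim Z\leq m-|G_0|-4.
\]
Indeed, the points of the projection come from Gram matrices of spanning configurations in $\CC^3$ that satisfy $G_0$ and have $\xi=\xi^0$. Choose the vectors of such a configuration in order. A vector with $d$ earlier neighbors lies in a given linear space of dimension $3-d$, since those neighbors are independent. Each of the four points $u_i$ is further confined to a space of dimension $1$ instead of $2$, because its slope is determined. So these configurations depend on at most $3n-|G_0|-4$ parameters. The group $O_3(\CC)$ has dimension $3$, acts freely on them, and preserves Gram matrices. This proves the claim.

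Replace the six coordinates $(H_j,p_j)$ by the $\mu_j$, which is an invertible monomial change of coordinates. Write $m_j$ for the tropical coordinate of $\mu_j$. Then
\[
\trop(Y_0)\subset\trop(Z)\times\RR^{G_0}\times\{m_5=m_3,\ m_6=m_4\},
\qquad
\trop(Y_1)\subset\{m_5=m_6=m_2\}.
\]
On the intersection we have $m_2=\dots=m_6$. So its dimension is at most $\dim Z+|G_0|+2\leq m-2$, and $w$ is a crossing.
\end{proof}

\section{The algebraic matroid of rank \texorpdfstring{$2$}{2} symmetric matrices}\label{sec:matroid}

A set of $2n-1$ matrix positions is a basis of the algebraic matroid of symmetric rank $2$ matrices if generic complex values at these positions can be completed to rank $2$. It is a \emph{basis for a symbic tree} if the span of the cone of that tree projects onto these coordinates. The bases of the algebraic matroid are exactly the bases for the various symbic trees \cite[Proposition~6.3]{CLY}.

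For nonsymmetric matrices, Bernstein showed that caterpillar trees suffice~\cite{Bernstein}. Cai, Lee, and Yu conjectured the same for \emph{caterpillar symbic trees}, whose trunk is a single vertex and whose internal vertices form a path \cite[Conjecture~6.4]{CLY}. We show that this fails, and that it still fails if either one of the two conditions is dropped.

By \cite[Proposition~3.2]{CLY}, the span of the cone of a tree is generated by $L$ and one vector for each vertex of the corresponding face. For a trunk set $I$, this vector is the indicator of the pairs separated by $I$. For a cluster $S$, it can be taken to be the indicator $\delta_S$ of the pairs $ij$ such that $\{i,j'\}$ or $\{i',j\}$ lies in $S$.

\begin{theorem}
The set
\[
\cB=\{11,\,22,\,33,\,14,\,24,\,34,\,15,\,25,\,35\}
\]
is a basis of the algebraic matroid for $n=5$, but it is not a basis for any symbic tree whose trunk is a single vertex. The set $\cB^+=\cB\cup\{56,57,58,67,68,78\}$ is a basis of the algebraic matroid for $n=8$, but it is not a basis for any symbic tree whose internal vertices form a path.
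\end{theorem}

\begin{proof}
Given generic values $m_{ij}$ on $\cB$, put $v_i=(m_{i4},m_{i5})\in\CC^2$ for $i=1,2,3$. These vectors are pairwise independent, so there is a unique symmetric bilinear form with $\langle v_i,v_i\rangle=m_{ii}$. It is nondegenerate for generic values. Let $v_4$ and $v_5$ represent the two coordinate functions with respect to this form. The Gram matrix of $v_1,\dots,v_5$ is a completion, so $\cB$ is a basis.

Suppose that $\cB$ is a basis for a tree without trunk sets. Since $\dim L=5$, the tree has four clusters, and their vectors $\delta_S$ are independent modulo $L$ after restriction to $\cB$. The four supports form a binary hierarchy on $[5]$, whose top cluster $U$ assigns a color to each index. Let $S$ be a cluster with children $S_1,S_2$, and set $\delta=0$ for a single leaf. Then $\delta_S-\delta_{S_1}-\delta_{S_2}$ is the indicator of the pairs of opposite colors that join $S_1$ to $S_2$. It must be nonzero on $\cB$.

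By induction up the hierarchy, the pairs in $\cB$ of opposite colors form a connected spanning subgraph of $K_{3,2}$. Hence the color classes of $U$ are $\{1,2,3\}$ and $\{4,5\}$. But then $\delta_U$ agrees on $\cB$ with the element $(x_i+x_j)$ of $L$ given by $x=(0,0,0,1,1)$. This contradicts independence.

For $\cB^+$, first complete the values on $\cB$. Generically $m_{55}=\langle v_5,v_5\rangle$ is nonzero. Take a unit vector $q$ orthogonal to $v_5$, and put $v_i=(m_{5i}/m_{55})v_5+y_iq$ for $i=6,7,8$. The three remaining equations prescribe generic values for $y_6y_7$, $y_6y_8$, and $y_7y_8$, so they can be solved. Thus $\cB^+$ is a basis.

If the internal vertices of a symbic tree form a path, then it has no trunk sets or no clusters. In the first case, restrict the tree to the indices $1,\dots,5$. The argument above shows that $\cB$ is dependent. In the second case, let $a,b,c,d$ be the indices $5,6,7,8$ in their order along the trunk. The relation $w_{ac}+w_{bd}=w_{ad}+w_{bc}$ holds on $L$ and on the vector of every trunk set. So $\cB^+$ is dependent in both cases.
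\end{proof}

\end{document}
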